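\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{obs}{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hmu}{\hat\mu}
\newcommand{\hth}{\hat\theta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cost}{\mathrm{Cost}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Ladder}{\textsc{Ladder}}
\newcommand{\RL}{\textsc{RandomLadder}}
\newcommand{\Smooth}{\textsc{Smooth}}

\begin{document}
\title{Fairness Incentives without Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal offers payments to a self-interested agent who faces a contextual bandit problem. She wants his choices to be meritocratically fair: one applicant may be chosen with higher probability than another only if the first is truly better. \citet{kannan17} showed that, against adversarial contexts, a principal who sees only the agent's choices suffers linear cost or linearly many unfair rounds. They asked what happens when contexts are stochastic, and when the agent looks ahead.

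We show that in both cases the principal can succeed while observing \emph{nothing}. Suppose there are $k$ arms and $T$ rounds, and the agent's predictions on the arms he chooses have total squared error $\cE$. A simple random payment scheme with budget $B$ makes all but $O(k^3\sqrt{\cE}\,T^{3/2}/B)$ rounds exactly fair in expectation, for any class of reward functions. For $k\ge3$ and a wide range of budgets this is optimal up to an absolute constant, even for a principal who knows the reward functions and the entire past. For least squares agents we determine the total size of the fairness violations, up to logarithms, in all parameters including the dimension. With budget $\tilde O(\sqrt{T})$, the same scheme attains the minimax regret of a learner who controls the arms directly, up to logarithms.
\end{abstract}

\section{Introduction}

A lending platform, or the agency that oversees it, may be answerable for decisions that it does not make. Lenders choose among applicants using private information and their own predictive models. These models are fitted only to the applicants who were accepted, so an early error about a group can persist indefinitely. The overseer can subsidize some choices, but she may have no access to the applications, the models or the outcomes.

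\citet{kannan17} model this as a contextual bandit. In each round one applicant arrives from each of $k$ groups, a \emph{principal} attaches a payment to each group, and an \emph{agent} takes the applicant with the largest sum of predicted reward and payment. The principal's goal is the fairness condition of \citet{joseph16}. This condition is exact: two equally qualified applicants must have identical chances, although the agent's predictions for them will usually differ.

How much must the principal know? For linear rewards, \citet{kannan17} found a sharp divide. If she sees all that the agent sees, she can make every round fair at cost $\tilde O(\sqrt T)$. If she sees only his choices, an adversary can make every round either unfair or expensive. This suggests that effective oversight requires access to the agent's records. They left open whether the divide persists for contexts drawn from an unknown distribution, and what can be done about agents who discount the future instead of ignoring it.

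We find that past records are of almost no use in the worst case, and that the principal can do well without them. It is enough to arrange the groups in random order and offer them evenly spaced payments, with an occasional large prize for the first. In most rounds the agent then makes exactly the choices he would make if he knew the true rewards.

\subsection{Our Results}

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|c|}
\hline
Agent & Measure & Principal sees nothing & Principal sees the entire past\\
\hline
Squared error $\cE$ & Unfair rounds & $O(k^3\sqrt{\cE}\,T^{3/2}/B)$ & $\Omega(k^3\sqrt{\cE}\,T^{3/2}/B)$\\
\hline
Least squares & Unfair rounds & $\tilde O(k^3\sqrt{kd}\,T^{3/2}/B)$ & $\Omega(\sqrt{kd}\,T^{3/2}/B)$\\
in dimension $d$ & Total violation & $\tilde O(\sqrt{kd}\,T^{3/2}/B)$ & $\Omega(\sqrt{kd}\,T^{3/2}/B)$\\
\hline
\end{tabular}
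\caption{Unfairness with budget $B$ and $k\ge 3$ arms. The lower bounds use i.i.d.\ contexts. The ranges of $B$ are given in the theorems.}
\label{tab:summary}
\end{table}

Our main result is the first row of Table~\ref{tab:summary} (Theorems~\ref{thm:main} and~\ref{thm:lower}). It determines the minimax trade-off between money and fairness:
\[
\text{budget}\times\text{unfair rounds}=\Theta\big(k^3\sqrt{\cE}\,T^{3/2}\big).
\]
The upper bound holds for every $B\le T$, and the lower bound for $k^{O(k)}\sqrt{\cE T}\le B\le cT$. The scheme uses no knowledge of the contexts, the reward class or the agent's learning method, and we assume no margin or diversity condition. Standard methods give $\cE=O(kd\ln T)$ for linear rewards and $\cE=O(\ln|F|)$ for a finite class $F$. In both cases the cost and the number of unfair rounds can simultaneously be $\tilde O(T^{3/4})$.

For a least squares agent with i.i.d.\ contexts, a deterministic schedule of payment distributions attains the same bound (Theorem~\ref{thm:schedule}). This answers the first question of \citet{kannan17} affirmatively. The dependence on $T$, $B$ and $d$ is optimal for this agent too, even if each unfair round is charged only the size of its violation (Theorem~\ref{thm:ols}). Under that more lenient measure, one fixed payment distribution is optimal in $k$ as well, and it tolerates fully adversarial contexts (Theorem~\ref{thm:smooth}).

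A scheme that observes nothing cannot be manipulated. This lets us address their second question: against a Bayesian agent with discount factor $\gamma$, our bound on unfair rounds grows by only a factor $O(1/(1-\gamma))$ (Theorem~\ref{thm:discount}).

Finally, the scheme incentivizes exploration at nearly the optimal rate. For a finite class it can achieve cost and regret $O(\sqrt{kT\ln|F|}\,\ln T)$. Up to logarithms, no learner has smaller worst-case regret, even one who sees everything and picks the arms herself \citep{agarwal12}.

\subsection{Related Work}

The closest work is \citet{kannan17}, whose model we adopt. Their positive results under partial information concern bandits without contexts. Meritocratic fairness has otherwise been studied mainly for learners who choose arms directly, by chaining confidence intervals \citep{joseph16,joseph18}. Recently \citet{zhang26} obtained sharp regret bounds of this kind for stochastic contexts under margin conditions. \citet{joseph16} showed that for some finite classes, fairness in every round makes learning exponentially slower. Allowing a vanishing fraction of unfair rounds avoids that barrier.

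Paying for exploration was studied by \citet{frazier14}. \citet{chen18} allow private preferences, but their principal knows the preference distribution and sees outcomes. \citet{agrawal20} use random payments chosen before the context is seen. Their payments can be negative, and are computed from past contexts and rewards. Greedy play has low regret without payments when contexts are diverse enough \citep{kannan18,bastani21}. None of these papers gives a fairness guarantee of the kind we seek.

We borrow several techniques. The large prize imitates inverse gap weighting \citep{abe99,foster20}, and measuring a predictor by its online squared error follows \citet{foster20}. Heavy-tailed perturbations are known to explore efficiently \citep{honda23}, and the stability of exponential perturbations is due to \citet{kalai05}. Randomizing a threshold to make a decision insensitive to estimation error is standard in replicable learning \citep{impagliazzo22,esfandiari23}. Section~\ref{sec:discount} uses mutual information in the manner of \citet{russo16}.

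\section{Preliminaries}

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $\one_i$ is the $i$th standard basis vector.

\subsection{Contextual Bandits and Payments}

There are $k\ge2$ arms and $T\ge2$ rounds. In round $t$, arm $i$ has a context $x_i^t$ and mean reward $\mu_i^t=f_i(x_i^t)\in[0,1]$, where $f=(f_1,\dots,f_k)$ is unknown. Unless we say otherwise, the contexts $x^t=(x_1^t,\dots,x_k^t)$ may depend arbitrarily on earlier rounds. The agent sees them and forms \emph{scores} $\hmu^t\in\R^k$.

Simultaneously the principal posts a \emph{lottery} $D^t$, which is a distribution over $\R_+^k$. A payment vector $p^t\sim D^t$ is drawn, and the agent picks $i_t\in\arg\max_i(\hmu_i^t+p_i^t)$. As in \citet{kannan17}, ties go to the larger payment and are then broken uniformly. The agent receives $p^t_{i_t}$ and a reward $r^t\in[0,1]$ with conditional mean $\mu^t_{i_t}$.

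Write $\pi^D(z)$ for the distribution of the chosen arm under lottery $D$ and scores $z$, and let $\pi^t=\pi^{D^t}(\hmu^t)$. In the \emph{linear} case $f_i(x)=\langle\theta_i,x\rangle$, where $\theta_i,x\in[0,1]^d$ have norm at most one.

\subsection{Information}

A scheme is \emph{blind} if its lotteries depend on no observations. Our upper bounds use blind schemes. Our lower bounds allow \emph{any} scheme: the principal may know the instance, the agent's method and everything that happened before round $t$. She lacks only $x^t$. The partial information model of \citet{kannan17} lies between these extremes, so all of our bounds apply to it.

\subsection{Fairness, Cost and Regret}

\begin{definition}
The \emph{violation} in round $t$ is $v^t=\max\{\pi_i^t-\pi_j^t:\mu_i^t\le\mu_j^t\}\in[0,1]$. The round is \emph{fair} if $v^t=0$. We write
\[
U=\E\sum_t \one\{v^t>0\},\quad V=\E\sum_tv^t,\quad \Cost=\E\sum_tp^t_{i_t},\quad \Reg=\E\sum_t(\max_i\mu_i^t-\mu_{i_t}^t).
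\]
\end{definition}

Note that $V\le U$.

\begin{remark}
We judge a round by the posted lottery and the contexts that arrive. The definition in \citet{kannan17} quantifies over all contexts that could arrive, and their contextual lower bound uses this to choose contexts as a function of the lottery. With that quantifier, a distribution over contexts would make no difference to their argument. We therefore read their question about stochastic contexts as concerning the contexts actually drawn.
\end{remark}

\begin{obs}\label{obs:mono}
For each fixed payment vector, raising $z_i$ weakly raises the probability that $i$ is chosen and weakly lowers that of every other arm. Hence, if $D$ is exchangeable, $\pi^D(\mu)$ is fair for the means $\mu$.
\end{obs}
\begin{proof}
The first claim follows from the choice rule. If $\mu_i\le\mu_j$, raise the $i$th score to $\mu_j$. This weakly raises $\pi_i-\pi_j$, which ends at zero by symmetry.
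\end{proof}

\subsection{Accurate Agents}

\begin{definition}
The agent is \emph{$\cE$-accurate} if $\E\sum_t(\hmu^t_{i_t}-\mu^t_{i_t})^2\le\cE$ under the scheme in use.
\end{definition}

This constrains only the arms he chooses. An accurate agent may underestimate the best arm forever and never try it. If $f$ lies in a finite class $F$, an agent who predicts by exponential weights for square loss is $O(\ln|F|)$-accurate under every scheme. \citet{foster20} give this and other examples.

A \emph{least squares agent} uses scores $\langle\hth_i^t,x_i^t\rangle$. Here $\hth_i^t$ is either the ridge estimate with parameter $\lambda$, or the ordinary least squares estimate after a warm start at fixed contexts whose Gram matrix is at least $\lambda I$. We treat $\lambda$ as a constant. Let $A_i^t$ be the Gram matrix of arm $i$ before round $t$, including the regularizer or warm start. Put
\[
\Lambda=kd\ln(1+T),\qquad w_t=\|x_{i_t}^t\|^2_{(A_{i_t}^t)^{-1}},\qquad \delta_t=\|\hth_{i_t}^{t+1}-\hth_{i_t}^t\|_{A_{i_t}^t}.
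\]
The following standard estimates are proved in Appendix~\ref{sec:missing}.

\begin{lemma}\label{lem:ls}
Under every scheme, a least squares agent is $O(\Lambda)$-accurate. Moreover, $\sum_i\ln(\det A_i^{T+1}/\det A_i^1)$, $\sum_tw_t$ and $\E\sum_t\delta_t^2$ are all $O(\Lambda)$.
\end{lemma}

\section{A Blind Principal Can Make Almost Every Round Fair}

Fix a budget $0<B\le T$ and let $b=B/(3T)$. Let $L$ be a nonnegative random integer with $\Prob(L\ge n)=2^{-n}(n+1)^{-2}$. Then $\E2^L=1+\frac12\sum_{n\ge1}(n+1)^{-2}<3/2$.

\begin{definition}
For a \emph{step} $s\in[b/k,2b/k]$, the lottery $\Ladder(s)$ draws $L$ and assigns the payments
\[
0,\ s,\ 2s,\ \dots,\ (k-2)s,\ k2^Ls
\]
to the arms in uniformly random order. The scheme $\RL$ posts $\Ladder(s_t)$ in round $t$, where the steps $s_t$ are independent and uniform on $[b/k,2b/k]$.
\end{definition}

\begin{theorem}\label{thm:main}
Against any $\cE$-accurate agent, $\RL$ has $\Cost\le B$,
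\[
U\le C\,\frac{k^3\sqrt{\cE}\,T^{3/2}}{B},\qquad\text{and}\qquad \Reg\le C\Big(B+\frac{k\cE T}{B}\ln^2\frac{6T}{B}\Big).
\]
\end{theorem}

The idea is to move the agent's points of indifference away from ties in merit. Without payments he switches between two arms when their scores cross, so the slightest error separates two equal applicants. Under a ladder he switches only when their scores differ by a \emph{nonzero} multiple of $s$. For most $s$, no true difference is near such a multiple. Small errors then have no effect at all, and Observation~\ref{obs:mono} gives exact fairness. The heavy-tailed top prize ensures that each error is small on the scale at which it matters.

Two lemmas make this precise. Both concern a single round, so we drop the index $t$ and write
\[
e=\hmu-\mu,\qquad \Delta_i=\max_j\mu_j-\mu_i,\qquad \varepsilon^2=\sum_i\pi_ie_i^2,\qquad \rho_i=\min\Big\{1,\frac{|e_i|}{b+\Delta_i}\Big\}.
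\]
Accuracy means $\E\sum_t\varepsilon_t^2\le\cE$, which implies $\E\sum_t\varepsilon_t\le\sqrt{\cE T}$.

Call a lottery \emph{exploring} if $\E\max_ip_i\le3b$ and, for every arm $i$ and integer $n\ge0$,
\[
\Prob\big(p_i\ge\max_{j\ne i}p_j+(2^n-2)b\big)\ge\Prob(L\ge n)/(2k).
\]
Every $\Ladder(s)$ is exploring, because $b\le ks\le 2b$ and each arm gets the top prize with probability $1/k$.

\begin{lemma}\label{lem:explore}
Under an exploring lottery:
\begin{enumerate}
\item[(a)] if $\varepsilon\le b$, then $\pi_i\ge \frac ck\big(\frac{b}{b+\Delta_i+|e_i|}\big)^2$ for every $i$;
\item[(b)] $\|\rho\|_2\le C\sqrt k\,\varepsilon/b$, and hence $\|\rho\|_1\le Ck\varepsilon/b$;
\item[(c)] $\sum_i\pi_i\Delta_i\le C\big(b+k\ln^2(2/b)\,\varepsilon^2/b\big)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:safe}
Fix $\mu$ and $\eta\in\R_+^k$ with $\|\eta\|_1\le1/10$. Call a step $s$ \emph{safe} if $\pi^{\Ladder(s)}(z)$ is constant on the box $\{z:|z_i-\mu_i|\le\eta_i(b+\Delta_i)\text{ for all }i\}$. The unsafe steps are covered by at most $4k^3$ intervals of total length at most $54k^2\|\eta\|_1\cdot b/k$.
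\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cost is at most $3bT=B$, and the regret bound is the sum of Lemma~\ref{lem:explore}(c) over rounds.

Condition on $\mu^t$ and $\hmu^t$. This fixes $\rho$ and leaves $s_t$ uniform. If $\|\rho\|_1\le1/10$, apply Lemma~\ref{lem:safe} with $\eta=\rho$. The box contains $\hmu^t$, so a safe step gives $\pi^t=\pi^{D^t}(\mu^t)$, which is fair by Observation~\ref{obs:mono}. The round is therefore unfair with probability at most $54k^2\|\rho\|_1$. This bound is trivial if $\|\rho\|_1>1/10$. Lemma~\ref{lem:explore}(b) holds for every value of $s_t$, so
\[
U\le \frac{Ck^3}{b}\,\E\sum_t\varepsilon_t\le \frac{Ck^3\sqrt{\cE T}}{b}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:explore}]
Let $\hat\Delta_i=\max_j\hmu_j-\hmu_i$ and $y_i=1+\hat\Delta_i/b$. The least $n$ with $(2^n-2)b>\hat\Delta_i$ satisfies $2^n\le4y_i$. Hence
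\begin{equation}\label{eq:igw}
\pi_i\ge\frac{c}{k\,y_i\ln^2(2y_i)},\qquad\text{and in particular}\qquad \pi_i\ge\frac{c}{k\,y_i^2}.
\end{equation}
Let $I$ be the chosen arm and $*$ an arm of largest mean. Since payments are nonnegative, $\max_j\hmu_j\le\hmu_I+p_I\le\mu_I+|e_I|+p_I$. Taking expectations,
\begin{equation}\label{eq:top}
\max_j\hmu_j\le\E\mu_I+\varepsilon+3b .
\end{equation}

(a) If $\varepsilon\le b$, then \eqref{eq:top} gives $\hat\Delta_i\le\Delta_i+|e_i|+4b$. Apply \eqref{eq:igw}.

(b) If $\varepsilon>b$, use $\rho_i\le1$. Otherwise $\rho_i\le2|e_i|/(b+\Delta_i+|e_i|)$ and (a) give $\rho_i^2\le Ck\pi_ie_i^2/b^2$.

(c) Let $g=\mu_*-\max_j\hmu_j$. By \eqref{eq:top}, the regret is at most $\min\{1,g\}+\varepsilon+3b$. Since $\varepsilon\le b+\varepsilon^2/b$, we may assume $g>b$. Then $|e_*|=g+\hat\Delta_*\ge by_*$, so \eqref{eq:igw} yields
\[
\varepsilon^2\ge\pi_*e_*^2\ge\frac{c\,b\,|e_*|}{k\ln^2(2|e_*|/b)}\ge\frac{c\,b\min\{1,g\}}{k\ln^2(2/b)}.
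\]
When $|e_*|>1$, the last step uses $\ln(2u/b)\le C\sqrt u\,\ln(2/b)$ for $u\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
If $z+p$ has a unique maximizer throughout the box, that maximizer is constant, since the box is connected. So if $s$ is unsafe, there are a ladder vector $p$ and a point $z$ in the box at which two arms $i,j$ both maximize $z+p$. The entries of $p$ are distinct, say $p_i>p_j$. Then $p_j\le2b$, and
\[
z_j-z_i=ns\quad\text{for some}\quad n\in N:=\bigcup_{\ell\ge0}\{k2^\ell-k+1,\dots,k2^\ell\}.
\]
Comparing $j$ with an arm of largest mean gives $\Delta_j\le2b+(b+\Delta_j)/10+b/10$, so $\Delta_j\le3b$. Put $g=\mu_j-\mu_i$ and $G=4b+\max\{g,0\}$. Both $b+\Delta_j$ and $b+\Delta_i$ are at most $G$. Therefore
\[
ns\in Y_{ij}:=[\,g-(\eta_i+\eta_j)G,\ g+(\eta_i+\eta_j)G\,].
\]
The unsafe steps are thus covered by the intervals $(Y_{ij}/n)\cap[b/k,2b/k]$, over $i\ne j$ and $n\in N$.

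Any interval $[a,2a]$ with $a>0$ meets at most two of the blocks that form $N$. Indeed, if $\ell$ is least with $k2^\ell\ge a$, then block $\ell+2$ starts above $3a$. Hence
\[
|N\cap[a,2a]|\le2k\qquad\text{and}\qquad\sum_{n\in N\cap[a,2a]}\frac1n\le\min\{2,2k/a\}.
\]

Fix $(i,j)$. If $g\le2b$, a nonempty interval requires $n\le2.6k$. If $g>2b$, then $Y_{ij}\subseteq[0.7g,1.3g]$, which confines $n$ to a range $[a,4a]$. In both cases at most $4k$ intervals are nonempty. Their total length is
\[
\int_{Y_{ij}\cap(0,\infty)}\ \sum_{n\in N\cap[\frac{ky}{2b},\frac{ky}{b}]}\frac1n\,dy
\le\int_{Y_{ij}\cap(0,\infty)}\min\Big\{2,\frac{4b}y\Big\}dy
\le\int_{Y_{ij}\cap(0,\infty)}\frac{12b}{4b+y}\,dy .
\]
On this range $4b+y\ge0.9G$, so the integral is at most $27b(\eta_i+\eta_j)$. Summing over ordered pairs completes the proof.
\end{proof}

\subsection{Stochastic Contexts: A Deterministic Schedule Suffices}

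$\RL$ chooses its lottery at random, and a round is judged by the lottery posted. One might prefer that all of the principal's randomness be counted in $\pi^t$. In the setting of the first question of \citet{kannan17}, this can be arranged at no loss. The estimates move slowly enough that sweeping through the steps does as well as sampling them.

\begin{theorem}\label{thm:schedule}
Consider linear rewards, a least squares agent, and contexts $x^t$ drawn i.i.d.\ from any distribution. Let $M=\lceil\sqrt{T/\Lambda}\,\rceil$, and post $\Ladder(s_t)$ with $s_t=\frac bk\big(1+\frac{t\bmod M}{M}\big)$. Then the bounds of Theorem~\ref{thm:main} hold with $\cE=O(kd\ln T)$.
\end{theorem}

\subsection{Adversarial Contexts: One Lottery Keeps Violations Small}

An adversary who knows the lottery can make every inexpensive round unfair \citep{kannan17}. It cannot make many of them very unfair. Let $H=\sum_{i\le k}1/i$ and $\beta=b/H$. The lottery $\Smooth$ pays
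\[
p_i=\beta\xi_i+b2^L\,\one\{i=J\},
\]
where the $\xi_i$ are standard exponentials, $J$ is a uniform arm, and all variables are independent.

\begin{theorem}\label{thm:smooth}
Posting $\Smooth$ in every round achieves the cost and regret bounds of Theorem~\ref{thm:main}. If $B\ge k\ln k\,\sqrt{\cE T}$, it also achieves $V\le C\ln k\cdot\sqrt{\cE}\,T^{3/2}/B$.
\end{theorem}

Both theorems are proved in Appendix~\ref{sec:missing}.

\section{A Principal Who Sees the Entire Past Can Do No Better}

We now show that Theorem~\ref{thm:main} is optimal, including the factor $k^3$.

\begin{theorem}\label{thm:lower}
There are constants $c,C>0$ such that the following holds. Let $k\ge3$, $\cE>0$ and $k^{Ck}\sqrt{\cE T}\le B\le cT$. There are a linear instance with i.i.d.\ contexts and an $\cE$-accurate agent such that every scheme with $\Cost\le B$ has $U\ge c\,k^3\sqrt{\cE}\,T^{3/2}/B$.
\end{theorem}

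The proof shows that a lottery which is usually fair must resemble a ladder. Its payments must be well separated, and its support must be nearly closed under moving one arm into the place of another. As a result, each of $\Omega(k^2)$ pairs of arms has $\Omega(k)$ distinct points of indifference. Each such point causes unfairness when a true difference falls close to it.

\begin{lemma}\label{lem:oneround}
Let $k\ge3$ and $0<\epsilon\le k^{-Ck}$. There is a distribution $Q$ over $(\mu,e)\in[-5,5]^k\times\{0,\epsilon\}^k$, with mass at least $1/4$ on $(0,0)$, that has the following property. For every lottery $D$ with $\Prob(\max_ip_i<1)>0$, the distribution $\pi^D(\mu+e)$ is unfair for $\mu$ with $Q$-probability at least $ck^3\epsilon$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $W=8B/T\le1/20$ and $\epsilon=\sqrt{\cE/T}/W$. In each round draw $(\mu,e)\sim Q$ and give arm $i$ the context $(\frac12+W\mu_i,\ e_i/(2\epsilon))$. Let $\theta_i=(1,0)$, and let the agent use the fixed model $\hth_i=(1,2W\epsilon)$. His errors are $We_i\le\sqrt{\cE/T}$, so he is $\cE$-accurate.

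A lottery with $\max_ip_i\ge W$ almost surely has expected cost at least $W/4=2B/T$, since all scores are equal with probability at least $1/4$. Such lotteries are used in at most $T/2$ rounds in expectation. In every other round, Lemma~\ref{lem:oneround} applies after dividing payments by $W$. Thus $U\ge ck^3\epsilon T/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oneround}]
Let $k_0$ be a large constant. Set $h=k^{-6}$ if $k\ge k_0$, and $h=1$ otherwise. Let $g=h/(1000k)$, $m=\lfloor k/4\rfloor$ and $K=\{1,\dots,2m\}$. The distribution $Q$ is an equal mixture of $(0,0)$ and three kinds of test. Unspecified means are $-4$ and unspecified errors are $0$.
\begin{itemize}
\item \emph{Gap test.} Choose distinct arms $i,i',j$ uniformly. Set $\mu_i=\mu_{i'}=0$, draw $\mu_j$ uniformly from $[0,2h]$, and draw $e_i$ uniformly from $\{0,\epsilon\}$.
\item \emph{Grid test.} Choose distinct arms $i,j$ uniformly and set $\mu_i=\mu_j=0$. Draw every other mean independently and uniformly from the odd multiples of $g/2$ in $[-5,5]$.
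\item \emph{Twin test.} Draw a scale $w\in\{2(4/5)^n:n\ge1\}$ with probability $w/8$. Independently for each $i\le m$, draw $\mu_i=\mu_{i+m}$ uniformly from $[0,w/2]$ and $e_i$ uniformly from $\{0,\epsilon\}$.
\end{itemize}
Suppose that $D$ is unfair with probability less than $ck^3\epsilon$, for a small enough $c$. Let $P$ consist of the points in the support of $D$ and their translates by constant vectors. Translation does not affect choices, and $P$ contains a point $p^0\in[0,1)^k$. We use the following fact twice.
\begin{quote}
$(\ast)$ Let $\mu_i=\mu_{i'}$ with $i\neq i'$. Suppose that for some $p\in P$, arm $i$ does not maximize $z+p$ but uniquely maximizes $z+\epsilon\one_i+p$. Then at least one of the score vectors $z$ and $z+\epsilon\one_i$ gives an unfair round.
\end{quote}
Indeed, the hypothesis holds on an open set of payments of positive probability. By Observation~\ref{obs:mono}, $\pi_i-\pi_{i'}$ strictly increases, so it cannot vanish at both score vectors.

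\paragraph{Step 1: Payments are separated.}
We claim that no $p\in P$ with $\max_lp_l\le2$ has distinct arms $i,i',j$ with
\[
-1\le p_j\le p_i\le p_j+h\qquad\text{and}\qquad p_{i'}\le p_i .
\]
Otherwise $(\ast)$ applies in the gap test on $(i,i',j)$ whenever $\mu_j\in(p_i-p_j,\,p_i-p_j+\epsilon)$. The probability of unfairness is then at least $\epsilon/(16k^3h)\ge ck^3\epsilon$, contrary to our assumption.

If $k<k_0$, then $p^0$ contradicts the claim, with $i$ its best-paid arm. So from now on $k\ge k_0$.

\paragraph{Step 2: Arms can be promoted.}
Let $p\in P$ satisfy $\max_lp_l\le2$, $p_i\ge-1$ and $p_i>p_j$. We claim that some $p'\in P$ has
\begin{equation}\label{eq:promote}
p_j'=p_i\ge p_i',\qquad \big|\max\{p_l',-1\}-\max\{p_l,-1\}\big|\le2g\quad\text{for all }l\ne i,j .
\end{equation}
We say that $p'$ \emph{promotes $j$ to the place of $i$}.

Each grid test has probability at least $k^{-O(k)}$, which exceeds $ck^3\epsilon$. So every grid test is fair. For a payment vector $q$, let $y_l(q)=q_l-\max\{q_i,q_j\}$ for $l\ne i,j$. Let $\omega_i(q)$ be $1$, $\frac12$ or $0$ according as $q_i$ is greater than, equal to or less than $q_j$, and let $\omega_j=1-\omega_i$.

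In a grid test on $(i,j)$, the better-paid of $i,j$ is preferred to $l$ exactly when $y_l<-\mu_l$ or $y_l=-\mu_l<0$. Here we use $\mu_l\ne0$. Call this half-line $H(\mu_l)$. Then
\[
\pi_i=\E\Big[\omega_i\prod_{l\ne i,j}\one\{y_l\in H(\mu_l)\}\Big],
\]
and likewise for $j$. Fairness makes the two equal at every grid point. Define a \emph{cell} to be the smallest of these half-lines or the difference of two consecutive ones. By inclusion--exclusion, $\E[\omega_i\one\{y\in R\}]=\E[\omega_j\one\{y\in R\}]$ for every product $R$ of cells.

The open set of $q$ with $q_i>q_j$ and $\|y(q)-y(p)\|_\infty<g$ has positive probability. Since $y_l(p)\le3$, the products of cells cover it, and it meets some event $\{y\in R\}$ in positive probability. Hence the support contains a point with $\omega_j>0$ and $y\in R$. Translate it so that its $j$th entry is $p_i$, and call it $p'$. If the $l$th cell of $R$ is bounded, then $|p_l'-p_l|\le2g$. Otherwise both entries are below $-1$. This proves \eqref{eq:promote}.

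\paragraph{Step 3: The support contains a long ladder above $K$.}
Start from $p^0$. For each $j\notin K$ in turn, if $j$ is paid less than the best-paid arm of $K$, promote $j$ to the place of that arm. Let $\kappa=2kg=h/500$. Throughout, all entries are at most $1+\kappa$ and those outside $K$ are at least $-\kappa$, so Step 2 applies.

After its turn, $j$ is at most $2g$ below any arm of $K$. Each later promotion adds at most $4g$ to this bound. Let $p^*$ be the final vector and $a_0\le a_1\le\dots\le a_n$ its entries outside $K$, where $n\ge k/2-1$. Then
\[
\max_{l\in K}p_l^*\le a_0+2\kappa,\qquad a_{r+1}-a_r>h\quad(1\le r<n).
\]
The second inequality is Step 1, with $i'$ the arm paid $a_0$.

For each scale $w$, let $R_w=\{r\ge2: w<a_r-a_1\le5w/4\}$. These sets partition $\{2,\dots,n\}$. Only the $O(\ln k)$ scales $w>4h/5$ can have $R_w\ne\emptyset$. Since $k\ge k_0$,
\begin{equation}\label{eq:rungs}
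\sum_{w:R_w\ne\emptyset}(|R_w|-1)\ge k/4 .
\end{equation}

\paragraph{Step 4: Counting points of indifference.}
Fix $w$ with $|R_w|\ge2$, let $r_0=\min R_w$, and condition on a twin test at scale $w$. Take $i<j\le m$ and $r\in R_w\setminus\{r_0\}$. Starting from $p^*$, promote $i$ to the place of the arm that was paid $a_r$, and then $j$ to the place of the arm that was paid $a_{r_0}$. The resulting $p\in P$ has $\max_l p_l\le 2$ and
\[
|p_i-a_r|\le2g,\qquad|p_j-a_{r_0}|\le2g,\qquad p_l\le a_1+3\kappa\quad(l\in K\setminus\{i,j\}).
\]
Since the means in $K$ lie in $[0,w/2]$, arms $i$ and $j$ both beat every other arm under $p$. Let $F_{ijr}$ be the event
\[
0<(\mu_j+e_j+p_j)-(\mu_i+p_i)<\epsilon .
\]
This event does not involve $e_i$, and on it $(\ast)$ applies to $i$ and its twin $i+m$. Given $e_j$, it asks that $\mu_j-\mu_i$ lie in an interval of length $\epsilon$ inside $[0,w/3]$. The density of $\mu_j-\mu_i$ there is at least $2/(3w)$. Hence
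\[
\Prob(F_{ijr}\text{ holds and the round is unfair})\ge\epsilon/(3w).
\]

There are $n_w=\binom m2(|R_w|-1)\le k^3$ such events. Two with the same pair $(i,j)$ are disjoint, because their values of $p_i-p_j$ differ by at least $h-8g>\epsilon$. Two with different pairs intersect with probability at most $(2\epsilon/w)^2$, because the second involves a mean that the first does not. Since $n_w\epsilon/w\le1/12$, Bonferroni's inequality shows that the conditional probability of unfairness is at least $n_w\epsilon/(6w)$.

Averaging over scales and using \eqref{eq:rungs}, $D$ is unfair with probability at least
\[
\frac14\sum_{w:|R_w|\ge2}\frac w8\cdot\frac{n_w\epsilon}{6w}\ge\frac{\epsilon}{192}\binom m2\frac k4 .
\]
For small enough $c$ this exceeds $ck^3\epsilon$, a contradiction.
\end{proof}

\section{Least Squares Agents: Large Payments or Large Violations}

Theorem~\ref{thm:lower} chooses a worst-case agent and counts arbitrarily small violations. The dependence on $T$ and $B$ relies on neither feature. It also remains if payments are free and only regret is constrained.

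\begin{theorem}\label{thm:ols}
Let $k\ge3$, $d\ge2$, $kd\le T$ and $0<B\le cT$. There is a linear instance with i.i.d.\ contexts and an ordinary least squares agent such that every scheme with $\min\{\Cost,\Reg\}\le B$ has
\[
U\ge V\ge c\min\big\{T,\ \sqrt{kd}\,T^{3/2}/B\big\}.
\]
\end{theorem}

By Theorem~\ref{thm:smooth} and Lemma~\ref{lem:ls}, the bound on $V$ is tight up to logarithms once $B\ge\tilde\Omega(\sqrt{k^3dT})$.

In the hard instance, two equal applicants compete with the rest, whose quality varies on the scale of the affordable payments. An error about one of the two shifts the point at which that applicant overtakes the rest. The principal influences which data the agent collects, so we must also show that she cannot steer the errors to zero.

\begin{proof}
Let $\theta_i=\one_1$ for all $i$. Put $u_1=\one_1/2$ and $u_a=(\one_1+\one_a)/2$ for $2\le a\le d$. Rewards are deterministic at multiples of $u_1$, and Bernoulli$(1/2)$ at the other $u_a$. The warm start of each arm has $d$ observations at $u_1$ and one at each other $u_a$, so its Gram matrix is at least $I/8$.

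Every context will be a multiple of some $u_a$. These vectors form a basis, so least squares decouples. Scores at multiples of $u_1$ are exact. For $a\ge2$, the score of arm $i$ at $u_a$ is the sample mean of the \emph{cell} $(i,a)$. There are $m=k(d-1)$ cells.

Let $W=C_1B/T\le1/2$, with $C_1$ a large constant. In each round draw a uniform cell $(i,a)$ and a uniform $y\in[-W,W]$. Arm $i$ gets context $u_1$ or $u_a$ with equal probability. Arm $i'=i+1$ (mod $k$) gets $u_1$, and all other arms get $(\frac12-y)\one_1$. Thus $i$ and $i'$ have equal means.

Condition on the past, the lottery and $i$, and let $\bar v$ be the conditional expected violation. Let $e_a$ be the current error of cell $(i,a)$, and let $\pi(e,y)$ be the choice distribution when arm $i$ has error $e$. By Observation~\ref{obs:mono}, changing $e$ moves $\pi_i$ and $\pi_{i'}$ in opposite directions. The triangle inequality for $\pi_i-\pi_{i'}$ therefore gives
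\begin{equation}\label{eq:vbar}
\bar v\ge\tfrac12\,\E_{a,y}|\pi_i(e_a,y)-\pi_i(0,y)| .
\end{equation}
Let $Z=\max_{j\ne i,i'}p_j-\max\{p_i,p_{i'}\}$ and $\mathcal A=\{p_i\ge p_{i'},\ |Z|\le W/2\}$. There are three kinds of round.

\paragraph{Case 1: $\Prob(|Z|>W/2)>1/4$.}
Suppose that $|Z|>W/2$, that arm $i$ gets $u_1$, and that $y$ has the sign of $Z$ with $W/4\le|y|\le W/2$. The agent then takes an arm that is worse by at least $W/4$. His scores are exact, so he is also paid at least $W/4$. The expected cost and regret are both at least $W/256$. There are thus at most $256T/C_1$ such rounds in expectation.

\paragraph{Case 2: Case 1 fails and $\Prob(\mathcal A)<1/8$.}
Then $\pi_{i'}(0,y)>5/8$ for all $y>W/2$, so $\bar v\ge1/32$. There are at most $32V$ such rounds in expectation.

\paragraph{Case 3: Case 1 fails and $\Prob(\mathcal A)\ge1/8$.}
Fix $p\in\mathcal A$ and $y$ strictly between $Z$ and $Z-e$. Changing the error from $0$ to $e$ changes the probability of choosing $i$ by at least $1/2$. These values of $y$ occupy length at least $\min\{|e|,W/2\}$ in $[-W,W]$. By monotonicity and \eqref{eq:vbar},
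\begin{equation}\label{eq:regular}
\bar v\ge\tfrac1{128}\,\E_a\min\{|e_a|/W,1\}.
\end{equation}
Also $\pi_i(0,y)\ge1/16$ for $y>W/2$. By \eqref{eq:vbar}, some cell receives a new sample with probability $\frac12\E_{a,y}\pi_i(e_a,y)\ge\frac1{128}-\bar v$.

\medskip
We may assume $V\le c_0T$ for a small constant $c_0$. The expected number of rounds outside Case 3 is then at most $\zeta T$, where $\zeta=256/C_1+32c_0$ is as small as we wish. Before any round $t>T/2$, the cells have therefore received at least $T/1000$ samples in expectation.

Consider the cell drawn in such a round, which is uniform and independent of the past. Let $N$ be its number of samples and $S$ the sum of their deviations from $1/2$, so that $e_a=S/N$. For each cell, $S$ is a martingale with quadratic variation $N/4$. Hence $\E S^2=\E N/4\ge T/(4000m)$. Moreover $N-1$ is at most a Binomial$(T,1/m)$ variable, so $\E N^2\le C(T/m)^2$. Burkholder's inequality gives $\E S^4\le C\,\E N^2$.

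Apply the Paley--Zygmund inequality to $S^2$ and Markov's inequality to $N$. We obtain constants $c_1,c_2>0$, independent of $\zeta$, with
\[
\Prob\big(|e_a|\ge c_2\sqrt{m/T}\big)\ge c_1 .
\]
Choose $\zeta\le c_1/4$ and sum \eqref{eq:regular} over $t>T/2$. This gives
\[
V\ge\frac{c_1T}{512}\min\Big\{\frac{c_2\sqrt{m/T}}{W},1\Big\},
\]
which is the claimed bound.
\end{proof}

\section{Forward-Looking Agents: The Same Scheme Works}\label{sec:discount}

An agent who plans ahead needs beliefs about the future. We suppose that $f$ is drawn from a prior, that rewards are Bernoulli, and that contexts are i.i.d.\ and independent of $f$. The agent knows the prior, the context distribution and the scheme. He maximizes $\E\sum_t\gamma^t(r^t+p^t_{i_t})$ for some $0<\gamma<1$. The principal knows neither distribution, nor $\gamma$. Expectations in this section include the prior.

\begin{theorem}\label{thm:discount}
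Let $\mathcal I=\ln|F|$ if the prior is supported on a finite class $F$, and $\mathcal I=kd\ln(3T)+8$ for any prior on linear rewards. Then Theorems~\ref{thm:main} and~\ref{thm:smooth} hold for this agent with $\cE=2\mathcal I/(1-\gamma)^2$. In particular, $\RL$ has $\Cost\le B$ and
\[
U\le C\,\frac{k^3\sqrt{\mathcal I}\,T^{3/2}}{(1-\gamma)B}.
\]
\end{theorem}

Since the agent cannot affect future offers, he departs from myopic play only to learn. We absorb the value of learning into his scores, and show that the scores remain accurate.

\begin{proof}
Future contexts and payments are independent of the past and of $f$. So the optimal value from round $t+1$ onward is a function $\Psi_{t+1}(q)$ of the posterior $q$ alone. For each fixed $f$, every strategy has value in $[0,2/(1-\gamma)]$, because $1+3b\le2$. As $\Psi_{t+1}$ is a supremum of $q$-averages of such values,
\[
|\Psi_{t+1}(q)-\Psi_{t+1}(q')|\le\frac{2}{1-\gamma}\,\mathrm{TV}(q,q').
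\]
Let $q$ be the posterior in round $t$, and $q^{i,r}$ its update after reward $r$ from arm $i$. By Bellman's equation the agent maximizes $\hmu_i^t+p_i^t$, where
\[
\hmu_i^t=\E_q\mu_i^t+\gamma\big(\E_r\Psi_{t+1}(q^{i,r})-\Psi_{t+1}(q)\big).
\]
These scores depend on neither the current lottery nor the current payment, as our model requires.

Let $\iota_i^t$ be the mutual information under $q$ between $f$ and the reward of arm $i$. Pinsker's inequality gives $\mathrm{Var}_q(\mu_i^t)\le\iota_i^t/2$ and $\E_r\mathrm{TV}(q^{i,r},q)\le\sqrt{\iota_i^t/2}$. Hence
\[
\E_q(\hmu_i^t-\mu_i^t)^2\le\Big(\frac12+\frac{2\gamma^2}{(1-\gamma)^2}\Big)\iota_i^t\le\frac{2\iota_i^t}{(1-\gamma)^2}.
\]
Given the agent's history and contexts, $i_t$ is independent of $f$. By the chain rule, $\E\sum_t\iota_{i_t}^t$ is the mutual information between $f$ and the whole history. For a finite class this is at most $\ln|F|$.

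For linear rewards we use the covering argument of \citet{yang99}. The mutual information is at most $\E_f\mathrm{KL}(P_f\|P')$, where $P_f$ is the law of the history given $f$ and $P'$ is any fixed law. Take a $1/T$-net for each $\theta_i$, which gives at most $(3T)^{kd}$ models, and clip their means to $[1/T,1-1/T]$. Let $P'$ be the uniform mixture of their laws under the agent's strategy. The nearest model has means within $2/T$ of the truth, so its divergence is at most $(2/T)^2\cdot2T=8/T$ per round. The total is at most $kd\ln(3T)+8$.
\end{proof}

\section{Conclusion and Open Questions}

In the worst case, the information that matters to the principal is who is applying today. With it and the agent's records, she can make every round of a linear problem fair at cost $\tilde O(\sqrt T)$ \citep{kannan17}. Without it, the product of her budget and the number of unfair rounds scales as $T^{3/2}$, whether she has all of the records or none. Two questions remain.
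\begin{enumerate}
\item Our $k^3$ lower bound needs $B/\sqrt{\cE T}\ge k^{Ck}$, and uses an agent with a fixed, slightly wrong model. Is the factor $k^3$ also necessary for smaller budgets, or for least squares agents?
\item Theorem~\ref{thm:discount} holds on average over a correct prior. Does it hold for every fixed instance, and what is the best dependence on $1-\gamma$?
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem[Abe and Long(1999)]{abe99} N. Abe and P. Long. Associative reinforcement learning using linear probabilistic concepts. In \emph{ICML}, 1999.
\bibitem[Agarwal et~al.(2012)]{agarwal12} A. Agarwal, M. Dud\'ik, S. Kale, J. Langford, and R. Schapire. Contextual bandit learning with predictable rewards. In \emph{AISTATS}, 2012.
\bibitem[Agrawal and Tulabandhula(2020)]{agrawal20} P. Agrawal and T. Tulabandhula. Incentivising exploration and recommendations for contextual bandits with payments. arXiv:2001.07853, 2020.
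\bibitem[Bastani et~al.(2021)]{bastani21} H. Bastani, M. Bayati, and K. Khosravi. Mostly exploration-free algorithms for contextual bandits. \emph{Management Science}, 2021.
\bibitem[Chen et~al.(2018)]{chen18} B. Chen, P. Frazier, and D. Kempe. Incentivizing exploration by heterogeneous users. In \emph{COLT}, 2018.
\bibitem[Esfandiari et~al.(2023)]{esfandiari23} H. Esfandiari, A. Kalavasis, A. Karbasi, A. Krause, V. Mirrokni, and G. Velegkas. Replicable bandits. In \emph{ICLR}, 2023.
\bibitem[Foster and Rakhlin(2020)]{foster20} D. Foster and A. Rakhlin. Beyond UCB: Optimal and efficient contextual bandits with regression oracles. In \emph{ICML}, 2020.
\bibitem[Frazier et~al.(2014)]{frazier14} P. Frazier, D. Kempe, J. Kleinberg, and R. Kleinberg. Incentivizing exploration. In \emph{EC}, 2014.
\bibitem[Honda et~al.(2023)]{honda23} J. Honda, S. Ito, and T. Tsuchiya. Follow-the-perturbed-leader achieves best-of-both-worlds for bandit problems. In \emph{ALT}, 2023.
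\bibitem[Impagliazzo et~al.(2022)]{impagliazzo22} R. Impagliazzo, R. Lei, T. Pitassi, and J. Sorrell. Reproducibility in learning. In \emph{STOC}, 2022.
\bibitem[Joseph et~al.(2016a)]{joseph16} M. Joseph, M. Kearns, J. Morgenstern, and A. Roth. Fairness in learning: Classic and contextual bandits. In \emph{NIPS}, 2016.
\bibitem[Joseph et~al.(2016b)]{joseph18} M. Joseph, M. Kearns, J. Morgenstern, S. Neel, and A. Roth. Fair algorithms for infinite and contextual bandits. arXiv:1610.09559, 2016.
\bibitem[Kalai and Vempala(2005)]{kalai05} A. Kalai and S. Vempala. Efficient algorithms for online decision problems. \emph{Journal of Computer and System Sciences}, 2005.
\bibitem[Kannan et~al.(2017)]{kannan17} S. Kannan, M. Kearns, J. Morgenstern, M. Pai, A. Roth, R. Vohra, and Z.~S. Wu. Fairness incentives for myopic agents. In \emph{EC}, 2017. arXiv:1705.02321.
\bibitem[Kannan et~al.(2018)]{kannan18} S. Kannan, J. Morgenstern, A. Roth, B. Waggoner, and Z.~S. Wu. A smoothed analysis of the greedy algorithm for the linear contextual bandit problem. In \emph{NeurIPS}, 2018.
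\bibitem[Russo and Van~Roy(2016)]{russo16} D. Russo and B. Van Roy. An information-theoretic analysis of Thompson sampling. \emph{JMLR}, 2016.
\bibitem[Yang and Barron(1999)]{yang99} Y. Yang and A. Barron. Information-theoretic determination of minimax rates of convergence. \emph{Annals of Statistics}, 1999.
\bibitem[Zhang and Wang(2026)]{zhang26} Q. Zhang and W. Wang. Attack-resistant uniform fairness for linear and smooth contextual bandits. arXiv:2602.04125, 2026.
\end{thebibliography}

\appendix
\section{Missing Proofs}\label{sec:missing}

\begin{proof}[Proof of Lemma~\ref{lem:ls}]
The matrix determinant lemma gives
\[
\sum_t\ln(1+w_t)=\sum_i\ln\frac{\det A_i^{T+1}}{\det A_i^1}\le kd\ln(1+T/\lambda).
\]
Since $w_t\le1/\lambda$, we get $\sum_tw_t=O(\Lambda)$.

Let $e_t=\hmu^t_{i_t}-\mu^t_{i_t}$ and $\nu_t=r^t-\mu^t_{i_t}$. The least squares update adds $(A_{i_t}^t)^{-1}x_{i_t}^t(\nu_t-e_t)/(1+w_t)$ to $\hth^t_{i_t}$. For $\Phi_t=\sum_i\|\hth_i^t-\theta_i\|^2_{A_i^t}$, expanding the square gives
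\[
\Phi_{t+1}-\Phi_t=\nu_t^2-\frac{(\nu_t-e_t)^2}{1+w_t}.
\]
The noise $\nu_t$ has conditional mean zero and variance at most $1/4$. So the increment has conditional expectation at most $(w_t/4-e_t^2)/(1+w_t)$. Initially $\E\Phi_1\le k\lambda$ for ridge regression, and $\E\Phi_1\le kd/4$ for ordinary least squares. Summing over $t$ gives $\E\sum_te_t^2=O(\Lambda)$.

Finally, $\delta_t^2\le w_t(\nu_t-e_t)^2$ has conditional expectation at most $w_t/4+e_t^2/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schedule}]
The cost and regret bounds did not use the randomness of the steps. For the bound on $U$ we may assume $\Lambda\le T$, since otherwise it is trivial.

Draw one further context vector $x'$, independent of the whole process. In this proof $\mu$, $\Delta$, $e^t$, $\rho^t$, $\pi^t$ and $\varepsilon_t$ are evaluated at $x'$, using the estimates and lottery of round $t$. Also let $\bar w_t=\sum_i\pi_i^t\|x_i'\|^2_{(A_i^t)^{-1}}$. Given the history before round $t$, the vectors $x'$ and $x^t$ have the same law. So $U$ is the expected number of rounds that are unfair at $x'$. For the same reason, Lemma~\ref{lem:ls} bounds $\E\sum_t\varepsilon_t^2$ and $\E\sum_t\bar w_t$ by $O(\Lambda)$.

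Split time into blocks of $M$ rounds. Call a complete block \emph{calm} if $\prod_i\det A_i$ at most doubles during it. By Lemma~\ref{lem:ls}, only $O(M\Lambda)$ rounds lie outside calm blocks.

Fix a calm block $\mathcal B$. For $t,u\in\mathcal B$ we have $A_i^t\preceq2A_i^u$. With $S_i=\sum_{u\in\mathcal B:\,i_u=i}\delta_u$, it follows that
\[
|e_i^u-e_i^t|\le\sqrt2\,\|x_i'\|_{(A_i^t)^{-1}}S_i .
\]
Let $\eta_i=\max_{u\in\mathcal B}\rho_i^u$. We claim that for every $t\in\mathcal B$,
\[
\eta_i\le\rho_i^t+\frac{\varepsilon_t}b+\frac{C\sqrt{k\pi_i^t}}{b}\,\|x_i'\|_{(A_i^t)^{-1}}S_i .
\]
This is trivial if $\rho_i^t=1$ or $\varepsilon_t>b$. Otherwise Lemma~\ref{lem:explore}(a) gives $1/(b+\Delta_i)\le C\sqrt{k\pi_i^t}/b$, and the claim follows from the previous display. Now sum over $i$, using Lemma~\ref{lem:explore}(b), Cauchy--Schwarz and $\sum_iS_i^2\le M\sum_{u\in\mathcal B}\delta_u^2$:
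\begin{equation}\label{eq:eta}
\|\eta\|_1\le\frac{Ck}{b}\,\varepsilon_t+\frac{C\sqrt k}{b}\Big(\bar w_t\,M\sum_{u\in\mathcal B}\delta_u^2\Big)^{1/2}.
\end{equation}

The steps in the block form a grid of spacing $b/(kM)$. If $\|\eta\|_1\le1/10$, all of the block's score vectors lie in the box of Lemma~\ref{lem:safe}. So at most $54k^2M\|\eta\|_1+4k^3$ of its rounds are unfair at $x'$. This bound is trivial if $\|\eta\|_1>1/10$.

Bound $M\|\eta\|_1$ by summing \eqref{eq:eta} over $t\in\mathcal B$. Then sum over blocks, take expectations and apply Cauchy--Schwarz:
\[
U\le O(M\Lambda)+\frac{4k^3T}{M}+\frac{Ck^3}{b}\,\E\sum_t\varepsilon_t+\frac{Ck^{5/2}}{b}\Big(\E\sum_t\bar w_t\Big)^{1/2}\Big(M^2\,\E\sum_u\delta_u^2\Big)^{1/2}.
\]
Since $M=\Theta(\sqrt{T/\Lambda})$, every term is $O(k^3\sqrt{\Lambda T}/b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We have $\E\max_i\beta\xi_i=b$, so $\max_i\beta\xi_i\le2b$ with probability at least $1/2$. Thus $\Smooth$ is exploring, which gives the cost and regret bounds.

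Fix a round. Let $I$ and $I'$ be the almost surely unique maximizers of $\hmu+p$ and $\mu+p$. By Observation~\ref{obs:mono}, $v\le2\,\Prob(I\ne I')$. Define the margin $m_i=\hmu_i+p_i-\max_{j\ne i}(\hmu_j+p_j)$. Given everything except $\xi_i$, it is a shifted exponential of scale $\beta$. So for $a\ge0$,
\[
\Prob(0<m_i\le a)\le\pi_i\,a/\beta,\qquad\Prob(-a\le m_i<0)\le\pi_i\,(\exp(a/\beta)-1).
\]
If $I\ne I'$, their entries of $\hmu+p$ differ by at most $|e_I|+|e_{I'}|$. Hence either $0<m_I\le2|e_I|$, or $-2|e_{I'}|\le m_{I'}<0$. The first event has probability at most $2\varepsilon/\beta$. The second, together with $|e_{I'}|\le\beta$, has probability at most $7\varepsilon/\beta$.

It remains to bound $\Prob(|e_{I'}|>\beta)$. An arm with $|e_i|>\beta$ has $\rho_i\ge\beta/(b+\Delta_i)=1/(H+\Delta_i/\beta)$. For such an arm, Markov's inequality for $2^L$ gives
\[
\Prob(I'=i)\le\Prob(p_i\ge\Delta_i)\le\exp\Big(-\frac{\Delta_i}{2\beta}\Big)+\frac1k\cdot\frac{4b}{b+\Delta_i}\le CH^2\rho_i^2+\frac{4H\rho_i}{k}.
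\]
By Lemma~\ref{lem:explore}(b), we conclude that $v\le C(H\varepsilon/b+kH^2\varepsilon^2/b^2)$. Summing over rounds,
\[
V\le C\Big(\frac{H\sqrt{\cE T}}{b}+\frac{kH^2\cE}{b^2}\Big).
\]
When $B\ge k\ln k\,\sqrt{\cE T}$, the second term is at most a constant times the first.
\end{proof}

\end{document}
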